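# A First-Order Seese Theorem for Nested Graph Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finite satisfiability of nested graph conditions, or equivalently first-order sentences, modulo a fixed constraint, where the input may use additional labels. This problem is decidable if the finite models of the constraint have bounded treewidth. We prove the converse for two large families of constraints: if the treewidth is unbounded, the problem is r.e.-complete. The first family consists of the constraints whose models are closed under disjoint doubling and have locally bounded treewidth. It contains every constraint that is built from connected patterns and bounds the degree. The second family consists of all constraints whose models embed in a fixed surface, and here undecidability holds even for arbitrary classes of graphs. Seese's theorem on monadic second-order logic therefore already holds for first-order logic in both settings. We also show that it fails for first-order logic on arbitrary classes of degree three.

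## 1 Introduction

In graph transformation, invariants and application conditions are commonly written as nested conditions, which have the expressive power of first-order logic (FOL) [14, 19]. Verification then leads to satisfiability questions. Stoltenow, König, Schneider, Corradini, Lambers and Orejas [22] give a categorical tableau procedure which, for graphs, finds a finite model whenever there is one, but need not terminate otherwise. Their conclusion points to bounded treewidth, where satisfiability is decidable [5], as a setting in which more may be possible.

We ask whether any other setting is decidable. Conditions are usually checked against a fixed background constraint $\mathcal A$ that describes the well-formed states of a system. For which $\mathcal A$ can one decide whether a given condition holds in some labelled finite model of $\mathcal A$?

For monadic second-order logic (MSO) with edge sets, Seese [21] showed that decidability implies bounded treewidth. His proof defines grid minors, and for this it must express connectivity. A nested condition cannot do so. It can mark paths, but it cannot tell which beginning belongs to which end, so it cannot check that the paths form a grid. Our results are the following.

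- We prove a dichotomy for constraints whose finite models are closed under disjoint doubling and have locally bounded treewidth (Theorem 13). Satisfiability modulo $\mathcal A$ is decidable if the models have bounded treewidth, and r.e.-complete otherwise. In particular this covers all locally checkable classes of bounded degree.

- The proof rests on a case distinction and does not use grid minors. If some model has two independent cycles at a large scale, its coverings are again models and contain definable tori (§3). If no model does, unbounded treewidth produces long, wide corridors, and the lack of cycles makes it sound to run a counter machine along them (§4).

- For graphs on a fixed surface we need no further hypothesis. Every class of such graphs with unbounded treewidth has an undecidable satisfiability problem, whether or not it is definable (§5). Here Euler's formula takes the place of connectivity.

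- Some hypothesis is necessary. We exhibit a class of degree three, closed under disjoint unions, that has unbounded treewidth and a decidable satisfiability problem (§6).

The main difference from earlier converses is the weakness of the logic. Seese's theorem and the work on its clique-width variants [6, 7] concern MSO, as does the characterization of Cayley graphs by Kuske and Lohrey [15]. For local rules on a single infinite graph, the corresponding question is the domino problem [2, 3]. We know of no earlier first-order converse for the classes treated here.

Several tools are borrowed. That local rules cannot tell a graph from its coverings goes back to Angluin [1]. We build coverings from permutation voltages [12], and ball-preserving coverings are studied in [8]. Our region graphs resemble layering partitions [4], and their use is inspired by the fact that minimal cuts are coarsely connected when short cycles generate the cycle space [23].

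## 2 Preliminaries

### 2.1 Graphs and Conditions

Graphs are finite directed multigraphs whose nodes and edges carry labels from a finite set. Paths, distances, connectivity and treewidth refer to the underlying undirected graph, and disjoint paths are node-disjoint. We write $N_\rho(X)$ for the set of nodes at distance at most $\rho$ from $X$. The *$\rho$-ball* of a node $v$ is the subgraph induced by $N_\rho(v)$, rooted at $v$. The disjoint union of $n$ copies of $G$ is $n\cdot G$. A connected graph $(V,E)$ has *cycle rank* $|E|-|V|+1$.

A *condition* is a nested condition over injective graph morphisms with the empty graph as its root. Conditions translate effectively to and from first-order sentences with equality that quantify over nodes and edges [14, 19]. We use the two notations interchangeably.

### 2.2 Satisfiability Modulo a Constraint

An *annotation* of a graph assigns an additional label to each node and edge.

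**Definition 1 (Satisfiability problem).** For a class $\mathcal K$ of graphs, $\mathrm{SAT}(\mathcal K)$ is the following problem. Given a finite set of additional labels and a condition $\mathcal B$ on annotated graphs, does some $G\in\mathcal K$ have an annotation that satisfies $\mathcal B$? If $\mathcal K$ is the class of models of a fixed condition $\mathcal A$, called the *constraint*, we write $\mathrm{SAT}(\mathcal A)$.

Since all graphs are finite, $\mathrm{SAT}(\mathcal A)$ is recursively enumerable (r.e.).

**Definition 2 (Replicability, local treewidth).** A constraint $\mathcal A$ is *replicable* if $G\models\mathcal A$ implies $2\cdot G\models\mathcal A$. A class has *locally bounded treewidth* if there is a function $\lambda$ such that every $\rho$-ball in every member has treewidth at most $\lambda(\rho)$.

Classes of bounded degree have locally bounded treewidth. If all non-empty graphs occurring in a nested condition are connected, then the condition is replicable, because a match and all its extensions lie in one component. Degree bounds, forbidden connected patterns and required extensions of connected patterns all have this form.

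**Example 3 (Pipelines).** Consider graphs of stages and workers. Every worker is attached to exactly one stage. Every node has at most one successor and at most one predecessor, both of its own kind. The successor of a worker must be attached to the successor of its stage.

This constraint is replicable and allows unbounded degree. A $\rho$-ball contains at most $2\rho+1$ stages, and deleting them leaves paths and cycles, so the treewidth is locally bounded. It is not bounded, since $n$ chains of workers along $n$ stages give a $K_{n,n}$ minor. ⌟

### 2.3 Known Results

We use Menger's theorem and the following facts.

- **(K1)** Given $w$ and an MSO sentence with edge set quantifiers, it is decidable whether the sentence has a model of treewidth at most $w$ [5, 21].
- **(K2)** For every condition $\mathcal A$ there is a *Hanf radius* $r\ge1$ with the following property. If a bijection between the nodes of $G$ and $G'$ preserves the isomorphism types of $r$-balls, then $G\models\mathcal A$ iff $G'\models\mathcal A$. No degree bound is needed [9; 16, Ch. 4].
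- **(K3)** A graph of treewidth at most $t$ with non-negative node weights has a set of at most $t+1$ nodes whose deletion leaves components of at most half the total weight. A graph $G$ of treewidth greater than $3w$, where $w\ge1$, has a node set $W$ such that, for every set $S$ of at most $w$ nodes, some component of $G-S$ contains more than half of $W$ [10, Ch. 11].
- **(K4)** If $H$ is planar with maximum degree three, then every graph of sufficiently large treewidth contains a subdivision of $H$ [20].
- **(K5)** For a finite set of Wang tiles, it is r.e.-complete whether it tiles some $m\times m$ torus [13]. It is also r.e.-complete whether it tiles some non-empty rectangle so that all outer sides have a given blank colour [11].

## 3 Regions and Coverings

Fix $r\ge1$. A set of nodes of $G$ is *small* if any two of its nodes have distance at most $2r$ in $G$.

**Definition 4 (Regions and rank).** A colouring $c$ of the nodes of $G$ is *thin* if every small set has at most two colours. Its *regions* are the classes of the equivalence generated by the pairs of nodes that have the same colour and distance at most $2r$. The *region graph* $R(G,c)$ is the simple graph on the regions in which two regions are adjacent if an edge of $G$ joins them. The *$r$-rank* of $G$ is the largest cycle rank of a component of $R(G,c)$, over all thin colourings $c$.

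For a thin colouring, every small set meets at most two regions. A *jump* of a region $P$ is a path of length at most $2r$ with both ends in $P$. Any two nodes of $P$ are joined by a sequence of jumps. A jump is small, so it meets at most one region other than $P$, and that region is adjacent to $P$. In particular, the components of $G$ and of $R(G,c)$ correspond to each other.

**Theorem 5 (Rank at least two).** *Let $\mathcal A$ be replicable with Hanf radius $r$. If some model of $\mathcal A$ has $r$-rank at least two, then $\mathrm{SAT}(\mathcal A)$ is r.e.-hard.*

*Proof.* Fix a model $G=(V,E)$, a thin colouring $c$ and a component of $R=R(G,c)$ of cycle rank at least two. In this component choose a spanning tree and two further edges $\epsilon_1,\epsilon_2$, each with an orientation.

Let $n$ be a power of two and let $\sigma_1,\sigma_2$ be permutations of the set of *sheets* $[n]=\{1,\dots,n\}$. For regions $P,Q$ put $\pi_{PQ}=\sigma_j$ and $\pi_{QP}=\sigma_j^{-1}$ if $\epsilon_j=(P,Q)$. For all other pairs put $\pi_{PQ}=\mathrm{id}$. The graph $G^\sigma$ has nodes $V\times[n]$ and edges $E\times[n]$, with labels taken from $G$. If $e$ leads from $u\in P$ to $v\in Q$, then $(e,i)$ leads from $(u,i)$ to $(v,\pi_{PQ}(i))$.

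An $r$-ball of $G$ is small, so it meets at most two regions. After renumbering the sheets over one of them, its preimage in $G^\sigma$ consists of $n$ disjoint copies of it. Hence $(v,i)$ and $v$ have isomorphic $r$-balls. Since $n\cdot G\models\mathcal A$, (K2) gives $G^\sigma\models\mathcal A$.

Fix a node $v_0$ in the chosen component. For $j=1,2$ take a closed walk in $R$, starting at the region of $v_0$, that uses $\epsilon_j$ once in its orientation and otherwise only tree edges. Realize it by a closed walk $w_j$ at $v_0$ in $G$, using single edges between regions and jumps within regions. A lifted jump ends on the sheet where it started. So the lift of $w_j$ from $(v_0,i)$ ends at $(v_0,\sigma_j(i))$.

Introduce a predicate $X_v$ for each $v\in V$. If $w_j$ visits $u_0,\dots,u_\ell$, let $H_j(x,y)$ say that there is a walk $x=x_0,\dots,x_\ell=y$ with $X_{u_i}(x_i)$ for all $i$. Given a tile set $T$, let $\mathcal B_T$ say:

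- $X_{v_0}$ is non-empty, and $H_1,H_2$ define commuting permutations of it.
- Every node in $X_{v_0}$ carries a tile. Tiles match horizontally along $H_1$ and vertically along $H_2$.

Any model of $\mathcal B_T$ yields a doubly periodic tiling, and hence a tiling of a square torus. Conversely, suppose that $T$ tiles the $m\times m$ torus. Take $n\ge m^2$. Let $\sigma_1,\sigma_2$ act as the two translations of the torus on $m^2$ sheets and fix the other sheets. On these $m^2$ sheets, put $(v,i)$ into $X_v$. If $u\ne v$ are adjacent, then $(u,i)$ has exactly one neighbour over $v$, so $H_j$ defines $\sigma_j$. Adding the tiles gives an annotation of $G^\sigma$ that satisfies $\mathcal B_T$. The claim follows from (K5). ∎

## 4 Satisfiability in the Case of Bounded Rank

We keep $r$ fixed. In §§4.1–4.3, $\mathcal K$ is an arbitrary class whose treewidth is unbounded but locally bounded by $\lambda$, and whose members have $r$-rank at most $k$.

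### 4.1 Corridors

We will simulate a computation in a sequence of zones, one for each step. Disjoint paths through the zones will carry the counter values.

**Definition 6 (Corridor).** An *$(m,n)$-corridor* in $G$ consists of disjoint node sets $Z_1,\dots,Z_m$ (*zones*), non-empty sets $M_i\subseteq Z_i$ (*cores*) and $n$ disjoint paths (*lanes*) such that:

- **(C1)** The colouring that gives $Z_i$ the colour $i$ and all other nodes the colour $0$ is thin. No edge joins $Z_i$ and $Z_j$ if $|i-j|>1$.
- **(C2)** Any two nodes of $M_i$ are joined by a path inside $Z_i$.
- **(C3)** For all $i<j$, every lane has a subpath from $M_i$ to $M_j$ inside $Z_i\cup\dots\cup Z_j$.

**Lemma 7 (Distant linked sets).** *For all $n,d\ge1$, some member of $\mathcal K$ contains two connected node sets that have distance at least $d$ and are joined by $n$ disjoint paths.*

*Proof sketch.* Take a connected set $X$, as large as possible, that is cut off by at most $n$ nodes from most of a set $W$ as in (K3). By the rank bound, all but $k$ of the parts far from $X$ have a connected collar. Contracting those parts gives a minor of a bounded neighbourhood of the cut, which has small treewidth. If no part is linked to $X$, a balanced separator of this minor allows us to enlarge $X$. The full proof is in Appendix A. ∎

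**Lemma 8 (Corridors exist).** *For all $m,n\ge1$, some member of $\mathcal K$ has an $(m,n)$-corridor.*

*Proof sketch.* Apply Lemma 7 and colour the graph by bands of distance from one of the two sets. The linking paths have at most $2^k$ possible routes through the region graph, so many of them share a route. A long stretch of this route, together with the parts hanging from it, forms the zones. The full proof is in Appendix A. ∎

### 4.2 Counter Systems as Flows

A *counter system* has disjoint finite sets $Q$ of states and $J$ of counters, an initial state $q_0$ and a final state $q_f$. Its transitions are triples $(p,\delta,q)$, where $\delta\in\mathbb Z^J$ is zero or a signed unit vector. Every state $q$ has a set $\mathrm{zero}(q)\subseteq J$.

A *configuration* is a pair $(q,x)\in Q\times\mathbb Z^J$ with $x_j=0$ for all $j\in\mathrm{zero}(q)$. A transition $(p,\delta,q)$ leads from $(p,x)$ to $(q,x+\delta)$ if both are configurations. A *run* is a sequence of such steps from $(q_0,0)$ to $(q_f,0)$. We require that the transition graph has no directed cycle of length one or two.

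**Lemma 9.** *From a two-counter Minsky machine one can compute a counter system with the following properties. If the machine halts when started with empty counters, the system has a run in which all values are non-negative. Otherwise the system has no run.*

*Proof.* Increments and successful zero tests are available directly. After each decrement of a counter $j$, move its value to a third counter and back. This takes two loops, whose exits test counter $j$ and the third counter, respectively, for zero. The gadget restores the value if it is non-negative and cannot be completed otherwise. After halting, let the system decrement both counters freely and then enter $q_f$. Finally, subdivide every transition into three to remove short cycles. ∎

The *actions* of a counter system are its transitions and two symbols: $\mathsf{start}$, which has only the target $q_0$, and $\mathsf{stop}$, which has only the source $q_f$. Writing $\mathbf e_u$ for the unit vectors of $\mathbb Z^{Q\cup J}$, we define their *effects* by
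$$\mathrm{eff}(p,\delta,q)=\mathbf e_q-\mathbf e_p+\delta,\qquad \mathrm{eff}(\mathsf{start})=\mathbf e_{q_0},\qquad \mathrm{eff}(\mathsf{stop})=-\mathbf e_{q_f}.$$
Two actions *meet at* $q$ if $q$ is the target of one and the source of the other. As there are no short cycles, two actions meet at no more than one state. Let $L_q$ be the subgroup generated by $\mathbf e_q$ and the vectors $\mathbf e_j$ with $j\in J\setminus\mathrm{zero}(q)$.

A *flow* $\varphi$ assigns an integer vector to every edge. Its *divergence* $\mathrm{div}\,\varphi(v)$ is the sum over the outgoing edges of $v$ minus the sum over the incoming edges. A flow is *light* if at every node the norms $\|\varphi(e)\|_1$ of the incident edges sum to at most $8$. A light flow can be stored in edge labels, and both lightness and divergence are then first-order definable.

**Definition 10 (The simulating condition).** Let $\mathcal Z$ be a counter system. An annotation consists of:

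- a colouring $c$ whose colours are *blank* and the pairs $(i,a)$, where $0\le i\le k$ and $a$ is an action;
- a set of *firing* nodes;
- flows $\varphi_0,\dots,\varphi_k$ with values in $\mathbb Z^{Q\cup J}$, and flows $\psi_1,\dots,\psi_k$ with values in $\mathbb Z$.

The condition $\mathcal B_{\mathcal Z}$ requires the following for all $i$.

- **(B1)** The colouring is thin and all flows are light.
- **(B2)** Exactly one firing node $s_i$ has colour $(i,\mathsf{start})$, and exactly one firing node $t_i$ has colour $(i,\mathsf{stop})$.
- **(B3)** The divergence of $\varphi_i$ is $\mathrm{eff}(a)$ at every firing node of colour $(i,a)$, and zero at all other nodes.
- **(B4)** If the ends of an edge $e$ have different colours and $\varphi_i(e)\ne0$, then these colours are $(i,a)$ and $(i,b)$, where $a,b$ meet at a state $q$, and $\varphi_i(e)\in L_q$.
- **(B5)** For $i\ge1$, the divergence of $\psi_i$ is $1$ at $s_0$, $-1$ at $s_i$, and zero elsewhere.

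Thinness forbids three nodes with distinct colours and pairwise distances at most $2r$. So $\mathcal B_{\mathcal Z}$ is first-order, and it is computable from $\mathcal Z$.

### 4.3 Soundness and Completeness

The condition does not state that the regions form a line, or that each region fires only once. We derive what is needed from conservation of flow.

**Theorem 11 (Soundness).** *If a graph of $r$-rank at most $k$ has an annotation satisfying $\mathcal B_{\mathcal Z}$, then $\mathcal Z$ has a run.*

*Proof.* Let $R$ be the region graph of $c$. Divergences sum to zero over each component of the graph, so by (B5) all nodes $s_i$ lie in one component. Consider the subgraph of $R$ induced by the regions with a colour of the form $(i,a)$, and let $T_i$ be its component containing $s_i$. The graphs $T_0,\dots,T_k$ are disjoint and lie in a connected graph of cycle rank at most $k$. Hence one of them, say $T=T_i$, is a tree.

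For adjacent regions let $\Phi(P,P')$ be the net amount of $\varphi_i$ that flows from $P$ to $P'$. Adjacent regions have different colours. By (B4), $\Phi(P,P')$ therefore lies in a single group $L_q$, and it is zero if $P\in T$ and $P'\notin T$. If $P\in T$ has colour $(i,a_P)$ and contains $m_P$ firing nodes, then (B3) gives
$$\sum_{P'}\Phi(P,P')=m_P\cdot\mathrm{eff}(a_P).\tag{1}$$

The *mass* of a vector is the sum of its coordinates in $Q$. The effect of a transition has mass $0$, while those of $\mathsf{start}$ and $\mathsf{stop}$ have mass $1$ and $-1$. Summing (1) over $T$ shows that $t_i$ lies in a region of $T$. Let $P_0,\dots,P_h$ be the path in $T$ from the region of $s_i$ to the region of $t_i$.

We claim that a region $P\in T$ outside this path has $m_P=0$ and $\Phi(P,P')=0$, where $P'$ is its neighbour in the direction of the path. By induction from the leaves, (1) reads $\Phi(P,P')=m_P\cdot\mathrm{eff}(a_P)$. If $m_P>0$, then $a_P$ is a transition by (B2), so the right side has two non-zero coordinates in $Q$. The left side has at most one. This proves the claim.

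Put $y_j=\Phi(P_j,P_{j+1})$. Equation (1) now says
$$y_0=\mathbf e_{q_0},\qquad y_j=y_{j-1}+m_{P_j}\cdot\mathrm{eff}(a_{P_j})\quad(0<j<h),\qquad y_{h-1}=\mathbf e_{q_f}.$$
Every $y_j$ has mass $1$ and lies in some $L_q$. So $y_j=\mathbf e_q+x$ for a configuration $(q,x)$. If $m_{P_j}=0$, then $y_j=y_{j-1}$. Otherwise $a_{P_j}$ is a transition. Comparing the coordinates in $Q$ shows that $m_{P_j}=1$ and that this transition leads from the configuration $y_{j-1}$ to the configuration $y_j$. We obtain a run. ∎

**Theorem 12 (Completeness).** *If $\mathcal Z$ has a run with non-negative values, then some member of $\mathcal K$ has an annotation satisfying $\mathcal B_{\mathcal Z}$.*

*Proof.* Write the configurations of the run as vectors $y_0,\dots,y_\ell\in\mathbb N^{Q\cup J}$ and put $y_{-1}=y_{\ell+1}=0$. Let $a_0=\mathsf{start},a_1,\dots,a_\ell,a_{\ell+1}=\mathsf{stop}$ be its actions, so that $y_j-y_{j-1}=\mathrm{eff}(a_j)$. Let $b$ be the largest entry of any $y_j$. By Lemma 8, some $G\in\mathcal K$ has a corridor with $(k+1)(\ell+2)$ zones and one lane for each pair $(u,h)\in(Q\cup J)\times[b]$.

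Divide the zones into $k+1$ consecutive groups. Rename the zones and cores of group $i$ as $Z_0,\dots,Z_{\ell+1}$ and $M_0,\dots,M_{\ell+1}$. Give $Z_j$ the colour $(i,a_j)$ and choose one firing node $v_j\in M_j$. Nodes outside the zones are blank. The colouring is thin by (C1), and (B2) holds.

For each pair $(u,h)$ and each maximal interval $\{j,\dots,j'-1\}$ of indices at which the $u$-coordinate of the run is at least $h$, send one unit of $\mathbf e_u$ from $v_j$ to $v_{j'}$. Use the subpath of lane $(u,h)$ from $M_j$ to $M_{j'}$ given by (C3), and two connecting paths inside $Z_j$ and $Z_{j'}$ given by (C2). Let $\varphi_i$ be the sum of these flows. Its divergence is $y_j-y_{j-1}$ at $v_j$ and zero elsewhere, which gives (B3).

Different intervals for the same pair $(u,h)$ use disjoint sets of zones, so every node lies on at most one of the lane subpaths. The zone $Z_j$ contains $\|\mathrm{eff}(a_j)\|_1\le3$ connecting paths. Every node thus lies on at most four paths, and $\varphi_i$ is light.

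An edge that carries $\varphi_i$ and joins different colours lies on a lane, between some $Z_j$ and $Z_{j+1}$. It carries $\pm\mathbf e_u$ for some $u$ with $y_j(u)\ge1$. If $q$ is the state of $y_j$, then $\mathbf e_u\in L_q$, and $a_j,a_{j+1}$ meet at $q$. This gives (B4).

Finally, all cores lie in one component of $G$. For (B5), let $\psi_i$ be a unit flow along a path from $s_0$ to $s_i$. ∎

### 4.4 The Dichotomy

**Theorem 13 (Dichotomy).** *Let $\mathcal A$ be a replicable constraint whose models have locally bounded treewidth. If they have bounded treewidth, then $\mathrm{SAT}(\mathcal A)$ is decidable. Otherwise it is r.e.-complete.*

*Proof.* The first statement follows from (K1). For the second, let $r$ be a Hanf radius of $\mathcal A$. If some model has $r$-rank at least two, apply Theorem 5. Otherwise the class of models satisfies the assumptions of this section with $k=1$. Then Lemma 9 and Theorems 11 and 12 reduce the halting problem for two-counter machines, which is r.e.-complete [17], to $\mathrm{SAT}(\mathcal A)$. ∎

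**Example 14 (Group actions).** Let $\Gamma$ be a finitely presented group. Its actions on finite sets are the models of a replicable constraint of bounded degree: every generator is a permutation, and every relator closes up. If $\Gamma$ is residually finite, every finite subgraph of its Cayley graph occurs in a model. These subgraphs have unbounded treewidth unless $\Gamma$ is virtually free [15]. So for every finitely presented, residually finite group that is not virtually free, the first-order theory of its labelled finite actions is undecidable. ⌟

## 5 Satisfiability on a Fixed Surface

Constraints such as "there is exactly one root" are not replicable. For graphs on a fixed surface a different argument applies to all constraints, and indeed to all classes. We give local rules that force a planar graph to be a quadrangulation. The intended models are two rectangular grids glued along their boundaries.

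**Definition 15 (Pillow).** Let $T$ be a set of Wang tiles with a blank colour. A *$T$-pillow* is a directed graph in which every edge is *horizontal* or *vertical*. Every node has coordinates in $\mathbb Z_6^2$ and one of the sorts *front*, *back*, *v-rim*, *h-rim* and *corner*. We require:

- **(P1)** A horizontal edge adds $(1,0)$ to the coordinates, and a vertical edge adds $(0,1)$.
- **(P2)** A front or back node has exactly one incoming and one outgoing edge of each of the two directions.
- **(P3)** The horizontal neighbours of a front node are front or v-rim nodes, and its vertical neighbours are front or h-rim nodes. In each direction at least one neighbour is a front node.
- **(P4)** A v-rim node has one incoming and one outgoing vertical edge. It has exactly two horizontal edges, one joining it to a front node and one to a back node. The same holds for h-rim nodes with the directions exchanged.
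- **(P5)** There are exactly four corners. Each has one horizontal and one vertical edge.
- **(P6)** Front nodes carry tiles. The tiles of adjacent front nodes match, and sides that face a rim node are blank.
- **(P7)** Some front node has no front node as a predecessor.

These rules do not require any square to close.

**Lemma 16.** *There is a planar $T$-pillow iff $T$ tiles a rectangle with blank border.*

*Proof sketch.* A pillow with $n$ nodes is simple and bipartite and has $2n-4$ edges. If it is planar, all its faces are therefore 4-cycles. The coordinates then force the squares on the front to close. The full proof is in Appendix B. ∎

**Theorem 17 (Surfaces).** *Let $\mathcal K$ be a class of unbounded treewidth in which no graph has more than $g$ disjoint non-planar subgraphs. Then $\mathrm{SAT}(\mathcal K)$ is r.e.-hard. In particular this holds for every class of unbounded treewidth whose members embed in a fixed surface.*

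*Proof.* Colour every edge of a pillow with its direction and the data of its two ends. The *type* of a node consists of its own data and the colours of its incoming and outgoing edges. Definition 15 says that only certain types occur, that exactly four nodes have a corner type, and that some node has a type as in (P7).

In a *split pillow*, every node of degree four is replaced by two nodes of degree three. These are joined by an edge whose fresh colour records the original type and how its four edges are distributed. Split pillows are again described by finitely many types and the same counting requirements. Contracting the fresh edges of a split pillow gives a pillow, and every planar pillow has a planar splitting.

Let $\mathcal B_T$ say that $g+1$ disjoint subgraphs are marked, and that their edges are annotated with orientations and colours as follows. In each subgraph, every node is either a *branch node*, whose marked edges realize a permitted type of a split pillow, or a *transit node*, with one incoming and one outgoing marked edge of the same colour. The branch nodes of each subgraph satisfy the counting requirements. This is a first-order statement.

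If $T$ tiles a rectangle with blank border, take $g+1$ disjoint planar split pillows. By (K4), some member of $\mathcal K$ contains a subdivision of their union, and so it has an annotation satisfying $\mathcal B_T$.

Conversely, let an annotated member of $\mathcal K$ satisfy $\mathcal B_T$. One of the marked subgraphs is planar. As it is finite, its transit nodes form paths of constant colour between branch nodes, and possibly isolated cycles. Delete these cycles, replace the paths by edges, and contract the fresh edges. The result is a planar $T$-pillow. Lemma 16 and (K5) complete the reduction.

For the last statement, a graph of Euler genus at most $g$ has no $g+1$ disjoint non-planar subgraphs, because Euler genus is additive [18]. ∎

**Corollary 18.** *Let $\mathcal A$ be a constraint as in Theorem 13, or any constraint whose models embed in a fixed surface. The following are equivalent:*

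1. *$\mathrm{SAT}(\mathcal A)$ is decidable.*
2. *The models of $\mathcal A$ have bounded treewidth.*
3. *Satisfiability of MSO with edge sets over the models of $\mathcal A$ is decidable.*
4. *From every condition $\mathcal B$ one can compute a number $w$ such that $\mathcal A\land\mathcal B$, if it has a finite model, has one of treewidth at most $w$.*

*Proof.* Theorems 13 and 17 show that 1 implies 2. Statement 2 implies 3 by (K1) and implies 4 trivially. Statement 3 implies 1 because annotations can be quantified in MSO, and 4 implies 1 by (K1). ∎

## 6 A Decidable Class of Unbounded Treewidth

Seese's theorem holds for every class of graphs, but its first-order version does not. Let $\mathcal S$ consist of the graphs in which every component is obtained from a cubic multigraph, say with $n$ nodes, by replacing each edge with a path of length at least $n$. Labels and orientations are arbitrary. The class $\mathcal S$ has maximum degree three, is closed under disjoint unions and has unbounded treewidth.

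**Proposition 19.** *$\mathrm{SAT}(\mathcal S)$ is decidable.*

*Proof sketch.* Components with few nodes of degree three have bounded treewidth. In the other components, a condition sees only how often each type of path and of branching occurs. The possible numbers are described by linear constraints. The full proof is in Appendix C. ∎

So Theorem 13 needs the class to be definable, and Theorem 17 needs its topological hypothesis.

## 7 Conclusion

We have shown that bounded treewidth is the exact boundary of decidability for nested graph conditions modulo two large families of constraints. For such a constraint, model finding as in [22] can be completed to a decision procedure for finite satisfiability precisely when the constraint itself bounds the treewidth. In that case all of MSO is already decidable.

We have not proved the dichotomy for every first-order constraint. Already in bounded degree there remains the case of non-replicable constraints whose models have unbounded rank and unbounded genus. Their coverings need not be models, and neither of our soundness arguments applies. Constraints of unbounded local treewidth raise the same difficulty, since one node of high degree can impose uniqueness requirements on a whole component.

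Our proofs also depend on finiteness, because in an infinite graph a flow may escape to infinity. The corresponding question for infinite models is closely related to the domino problem for finitely presented groups [2].

## A Proofs and Additional Material for §4 (Satisfiability in the Case of Bounded Rank)

**Proof of Lemma 7.** Put
$$a=d+r+1,\qquad \rho=a+3r,\qquad t=\lambda\big(n(2\rho+1)\big),\qquad w=(t+k+2)\,n.$$
Let $G=(V,E)$ be a component of a member of $\mathcal K$ with treewidth greater than $3w$. Its $r$-rank is at most $k$. Suppose that $G$ does not contain the required sets.

Take $W$ as in (K3). For $|S|\le w$, let $\beta(S)$ be the node set of the component of $G-S$ that contains more than half of $W$. If $S\subseteq S'$, then $\beta(S')\subseteq\beta(S)$.

Call $S$ *admissible* if $1\le|S|\le n$ and $V\setminus\beta(S)$ is connected. Every singleton is admissible. Choose an admissible $S$ for which $D=\beta(S)$ is minimal. Put $X=V\setminus D$ and $X^+=N_1(X)$, and let $f(v)$ be the distance from $v$ to $X$.

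A path from $D$ to $X$ enters $X$ in $S$, so the set $D_\rho=\{v: 0<f(v)\le\rho\}$ is contained in $N_\rho(S)$. Every component of $G[N_\rho(S)]$ lies in a ball of radius $n(2\rho+1)$. Hence $G[D_\rho]$ has treewidth at most $t$.

*Step 1: the distant parts.* Colour a node *inner* if $f<a$, *middle* if $a\le f<a+2r$, and *outer* otherwise. No small set contains both an inner and an outer node, so this colouring is thin. The inner nodes are connected and form one region $I$. Following a shortest path to $X$ shows that every middle region is adjacent to $I$. No outer region is adjacent to $I$.

Delete $I$ from the region graph, and let $U_1,\dots,U_p\subseteq V$ be the unions of the regions in the remaining components. Each $U_i$ contains a middle region. Call $i$ *exceptional* if $U_i$ contains more than one. The exceptional indices give edge-disjoint cycles through $I$, so there are at most $k$ of them.

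Put $Y_i=N_r(U_i)$. It contains all jumps of the regions in $U_i$ and is therefore connected. The sets $Y_i$ are disjoint. Otherwise a path of length at most $2r$ would join $U_i$ and $U_j$ with $i\neq j$. Being small, it would meet just one region of $U_i$ and one of $U_j$, and these would be adjacent.

We have $f\ge d+1$ on $Y_i$. So $Y_i\subseteq D$, and $Y_i$ has distance at least $d$ from the connected set $X^+$. By our supposition and Menger's theorem, some set $S_i$ of fewer than $n$ nodes meets all paths from $X^+$ to $Y_i$. Choose $S_i$ minimal under inclusion. It is non-empty because $G$ is connected.

*Step 2: contracting the parts.* Let $i$ be non-exceptional, with middle region $P_i$, and put $C_i=N_r(P_i)$. This set is connected and lies in $Y_i\cap D_\rho$.

Every node $y\in Y_i$ with a neighbour outside $Y_i$ belongs to $C_i$. Indeed, $y$ has distance exactly $r$ from $U_i$. On a shortest path from $y$ to $U_i$, all nodes except the last lie in $Y_i\setminus U_i$, and they are inner because the sets $Y_j$ are disjoint. The last node is therefore a middle node and lies in $P_i$.

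Form the simple graph $H$ from $G[D]$ by deleting the exceptional sets $Y_i$ and contracting every other $Y_i$ to a node. All remaining nodes of $D$ are inner, so they lie in $D_\rho$. Using the sets $C_i$ as branch sets, we see that $H$ is a minor of $G[D_\rho]$. So $H$ has treewidth at most $t$.

*Step 3: a smaller admissible component.* Weight each node of $H$ by the number of elements of $W$ that it represents. By (K3), there is a set $S_H$ of at most $t+1$ nodes such that every component of $H-S_H$ has weight at most $|W|/2$. Let $F$ consist of the exceptional indices and the indices $i$ for which $Y_i$ was contracted to a node of $S_H$. Let $S^*$ be the union of $S$, the uncontracted nodes in $S_H$, and the sets $S_i$ with $i\in F$. Then $|S^*|\le w$.

The set $\beta(S^*)\subseteq D$ is connected and contains more than half of $W$. It must meet some $Y_i$ with $i\in F$, since otherwise its image would lie in one component of $H-S_H$. Then $D'=\beta(S_i)$ also meets $Y_i$, so it is disjoint from $X^+$. As $X^+$ properly contains $X$, we get $D'\subsetneq D$.

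It remains to see that $S_i$ is admissible. By minimality, every $s\in S_i$ lies on a path from $X^+$ to $Y_i$ that meets $S_i$ only in $s$. The part of this path before $s$ is empty or lies in a component of $G-S_i$ that meets $X^+$, so it avoids $D'$. Thus all of $S_i$ is connected to $X^+$ outside $D'$. Every other component of $G-S_i$ has a neighbour in $S_i$. Hence $V\setminus D'$ is connected, which contradicts the minimality of $D$. ∎

**Proof of Lemma 8.** Put $L=3m(2k+1)$. By Lemma 7, some component $G$ of a member of $\mathcal K$ has connected sets $X,Y$ at distance at least $2rL$ that are joined by $2^kn$ disjoint paths. A corridor in this component is also a corridor in the whole graph. Define
$$c(v)=\min\big(L,\ \lfloor \mathrm{dist}(v,X)/(2r)\rfloor\big).$$
This colouring is thin. Let $R$ be its region graph. The set $X$ lies in one region of colour $0$, the set $Y$ lies in one region of colour $L$, and the colours of adjacent regions differ by one.

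*Step 1: a common route.* The *route* of a path from $X$ to $Y$ starts with the region of $X$. If its current region $P$ is not the region of $Y$, it continues with the region that the path enters after its last node in $P$. A route is a simple path in $R$ with at least $L+1$ vertices.

The edge sets of two routes differ by an element of the binary cycle space of $R$, so there are at most $2^k$ routes. Choose $n$ of the disjoint paths with the same route. These are the lanes.

*Step 2: the zones.* Let the route have $h$ edges, and delete them from $R$. Each of the $z$ resulting components contains a vertex of the route. We have $|E(R)|-h\ge|V(R)|-z$ and $|E(R)|\le|V(R)|-1+k$, so $z\ge h+1-k$.

Call a vertex of the route *solitary* if its component contains no other vertex of the route. The route has $h+1$ vertices, so at most $2k$ of them are not solitary. By the choice of $L$, the route has $3m$ consecutive solitary vertices $P_1,\dots,P_{3m}$.

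Let $B_j$ be the union of the regions in the component of $P_j$. Every edge of $G$ that leaves $B_j$ joins $P_j$ to one of its neighbours on the route. Put
$$Z_i=B_{3i-2}\cup B_{3i-1}\cup B_{3i},\qquad M_i=P_{3i-1}.$$

*Step 3: the corridor properties.* The zones are unions of regions, and a small set meets at most two regions. Together with the description of the edges leaving $B_j$, this gives (C1). A jump of $M_i$ stays within $M_i$ and an adjacent region, hence within $Z_i$. This gives (C2).

For (C3), let $i<j$, $p=3i-1$ and $q=3j-1$. After its last node in $P_p$, a lane enters $P_{p+1}$, and it later visits $P_q$. It can leave $B_{p+1}\cup\dots\cup B_{q-1}$ only into $P_p$ or $P_q$, and it does not return to $P_p$. Its subpath from the last node in $P_p$ to the next node in $P_q$ therefore lies in $Z_i\cup\dots\cup Z_j$. ∎

## B Proofs and Additional Material for §5 (Satisfiability on a Fixed Surface)

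**Proof of Lemma 16.** Suppose that $T$ tiles an $a\times b$ rectangle with blank border. By repeating the rectangle we may assume $a,b\ge2$. Glue two grids with $(a+2)\times(b+2)$ nodes along their outer cycles. Orient the edges towards increasing coordinates, reduce the coordinates modulo $6$, and put the tiles on the inner nodes of one grid. This is a planar $T$-pillow.

Conversely, consider a $T$-pillow with $n$ nodes, drawn in the plane.

*Step 1: all faces are 4-cycles.* By (P1) the graph is bipartite, and two edges between the same nodes would have the same direction and the same source. Only a rim node can have two such outgoing edges, and by (P4) they end in nodes of different sorts. So the graph is simple.

Four nodes have degree two and all others have degree four, so there are $2n-4$ edges. A component with $n'$ nodes has $n'\ge4$ and, by Euler's formula, at most $2n'-4$ edges. Hence the graph is connected and every face has length four. As the graph is simple and has no node of degree one, every face is bounded by a 4-cycle.

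*Step 2: squares on the front close.* Let $z$ be a front node, and let $zu$ and $zu'$ be consecutive edges around $z$. They lie on a 4-cycle $z,u,w,u'$. The four neighbours of a front node have distinct coordinates. So if $u$ or $u'$ is a front node, then $w$ and $z$ have different coordinates.

Suppose that $zu$ and $zu'$ are both horizontal or both vertical. Then $u$ or $u'$ is a front node by (P3), while (P1) forces $w$ to have the coordinates of $z$. This is a contradiction. So horizontal and vertical edges alternate around $z$, and every horizontal edge at $z$ is consecutive to every vertical one.

Now let $u$ be a front node and a horizontal neighbour of $z$, and let $u'$ be the vertical successor of $z$. The fourth node $w$ of their face does not have the coordinates of $z$, so it has those of the opposite corner of the unit square. Thus $w$ is the vertical successor of $u$, and $u'w$ is a horizontal edge oriented like $zu$.

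By (P3), a node that is both a horizontal neighbour of a front node and a vertical neighbour of a front node is itself a front node. So $u'$ is a front node iff $w$ is. The same statements hold for predecessors, and with the two directions exchanged.

*Step 3: the rectangle.* A *row* is a directed horizontal path of front nodes that is preceded and followed by a rim node. Let $z_0$ be a node as in (P7). Following horizontal edges from $z_0$ through front nodes never repeats a node, because predecessors are unique and $z_0$ has no front predecessor. So $z_0$ starts a row. By Step 2, all vertical predecessors of its nodes are rim nodes.

Again by Step 2, the vertical successors of the nodes of a row are either all rim nodes or form a row of the same length. Stack rows in this way. Their first nodes follow vertical edges from $z_0$, so they never repeat and the process stops. By (P6), the rows form a tiled rectangle with blank border. ∎

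## C Proofs and Additional Material for §6 (A Decidable Class of Unbounded Treewidth)

**Proof of Proposition 19.** Let $\mathcal B$ be given. By the threshold form of Hanf's theorem [9], we can compute $d,m\ge1$ such that the truth of $\mathcal B$ in an annotated graph of degree at most three depends only on its *profile*. The profile records the number of $d$-balls of each isomorphism type, capped at $m$.

In a subdivided cubic multigraph, a *thread* is a path that replaces an edge. The *type* of an annotated thread, read from one end, consists of its first and last segments of length $2d$ and the number of occurrences of each segment of length $2d$, capped at $m$. The threads of a given type form a regular language that we can compute. So we can compute $L>4d+1$ such that every type realized by a thread of length at least $L$ is realized by arbitrarily long threads. Call these types *long*.

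Let $\mathcal S_1$ consist of the members of $\mathcal S$ in which every component has fewer than $L$ nodes of degree three. Let $\mathcal S_2$ consist of all subdivided cubic multigraphs whose threads have length at least $L$. Both classes include the empty graph.

Every member of $\mathcal S$ is a disjoint union of a member of $\mathcal S_1$ and a member of $\mathcal S_2$. Conversely, replacing the threads of an annotated member of $\mathcal S_2$ by sufficiently long threads of the same types gives a member of $\mathcal S$ with the same profile. The profile of a disjoint union is determined by the profiles of its parts. It therefore suffices to compute the profiles realized in $\mathcal S_1$ and in $\mathcal S_2$. We can then find a representative of each by search and evaluate $\mathcal B$ on the finitely many unions.

The class $\mathcal S_1$ is MSO-definable and has treewidth at most $L$, and each profile is first-order definable. So (K1) determines its profiles.

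For $\mathcal S_2$, let the *kind* of a node of degree three be the multiset of the three long types read from it along its threads. The three types must agree on the labels of this node. The profile of a graph in $\mathcal S_2$ can be computed from the number of nodes of each kind, capped at $2m$.

Given numbers of nodes of each kind are realized exactly when their thread ends can be paired. This means that every type occurs as often as its reverse, and that every type equal to its own reverse occurs an even number of times. These are linear constraints over the natural numbers, so we can decide which capped counts are realized. ∎
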